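\documentclass[amsmath,amssymb,aps,pra,12pt]{revtex4-2}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Level statistics of the quantum Rabi model beyond leading order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the distribution of level spacings in a parity sector of the quantum Rabi model, with an error bound of optimal order.
The result is uniform for atomic splittings $\Delta$ up to any fixed multiple of $n^{1/4}$, where $n$ is the level index, so the spacings need not be close to unity.
It rests on a quantization condition of Landau--Zener form, which we prove with error $O(\Delta/n)$.
At fixed $\Delta$, this condition lowers the known remainder in the large eigenvalues from $O(n^{-1/2+\epsilon})$ to $O(n^{-1})$ and gives an explicit term of order $n^{-3/4}\ln n$.
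For a window containing $N_{\rm osc}$ spectral oscillations, the exact spacings follow our density to within a Kolmogorov--Smirnov distance $O(1/N_{\rm osc})$.
The density interpolates between the twin-peaked law of Li, Li, Sierra, and Batchelor and the uniform law on $(0,2)$.
At fixed $\Delta$ we also obtain the second term of the spacing count, which oscillates with the endpoints of the window.
The same results hold for the ratio of consecutive spacings, whose density crosses over to the Poisson form although the spectrum remains rigid.
\end{abstract}

\maketitle

\section{Introduction}

Spacing distributions are a standard way to classify quantum spectra, with the Poisson and random-matrix laws as reference cases \cite{BerryTabor,Guhr}.
A model that obeys neither law needs a distribution derived from its own spectrum.
For a finite set of levels, one also needs to know the range and accuracy of that distribution.

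The quantum Rabi model (QRM) of a two-level atom in a single-mode field is such a model \cite{Braak}.
At fixed parameters, the high levels of each parity differ from an equidistant ladder by an oscillating term of order $n^{-1/4}$.
This term was proposed in Ref.~\cite{Feranchuk} and proved by Boutet de Monvel and Zielinski with remainder $O(n^{-1/2+\epsilon})$ \cite{BZ}.
To our knowledge this is the best published remainder.
A conference abstract announces a second-order approximation \cite{ZTalk}, but states no formula or error term.

The spacings were first studied numerically \cite{Graham,Kus}.
The expansion of Ref.~\cite{BZ} later gave their concentration at unity \cite{Nguyen} and an arcsine law for the rescaled level deviations \cite{Rudnick}.
Exact rules for the number of levels per unit interval and for the ordering of the two parities have also been found \cite{BatchelorLi,Batchelor}.
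The work closest to ours is that of Li, Li, Sierra, and Batchelor \cite{LLSB}.
By counting threshold crossings on two spacing branches, they obtained a twin-peaked spacing density for a finite window of levels, together with a leading expression for the ratio of consecutive spacings.
Their count is a continuum approximation, checked numerically but without an error bound.
Its spectral input is also first order in the atomic splitting $\Delta$, which restricts it to spacings near unity.

Here we prove a spacing law that holds for $\Delta^2\le K\sqrt n$, with $K$ arbitrary, and we determine the exact order of its error.
Along a suitable contour in the Bargmann plane, the eigenvalue equation becomes that of a strongly driven two-level system.
Its Landau--Zener asymptotics give the quantization condition in Eq.~(\ref{quant}) and the eigenvalue expansion in Eq.~(\ref{expansion}).
The branch count then gives the density in Eq.~(\ref{density}), with the error bound in Eq.~(\ref{KS}).
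The density of Ref.~\cite{LLSB} is recovered, and thereby proved, when $\Delta^2/\sqrt n\to0$.
At fixed $\Delta$, Eq.~(\ref{second}) gives the next term of the count and shows that the error bound is of optimal order.

Section~II derives the asymptotic spectrum, Sec.~III the spacing statistics, and Sec.~IV the ratio statistics.
Section~V concludes.
Two appendices contain the longer estimates.

\section{Model and asymptotic spectrum}

\subsection{Hamiltonian and notation}

With the mode frequency set to one, the Hamiltonian is
\begin{equation}
H_R=a^\dagger a+\frac{\Delta}{2}\sigma_z+g\sigma_x(a^\dagger+a),\qquad g,\Delta>0.
\end{equation}
In the sector where the parity $\sigma_z(-1)^{a^\dagger a}$ equals $p=\pm1$, it acts as
\begin{equation}\label{Hp}
H_p=a^\dagger a+g(a^\dagger+a)+p\,\delta\,(-1)^{a^\dagger a},\qquad \delta=\Delta/2 .
\end{equation}
We write $\lambda^p(n)$, $n=0,1,\ldots$, for the ordered eigenvalues of $H_p$ and put $x_n=\lambda^p(n)+g^2$.
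At $\Delta=0$ the oscillator is merely displaced, and $x_n=n$.
At fixed $g$ and $\Delta$, Theorem~1.1 of Ref.~\cite{BZ} states that, for every $\epsilon>0$,
\begin{equation}\label{BZ}
x_n=n+p(-1)^n\frac{A(n)}{2}\cos\theta_n+O(n^{-1/2+\epsilon}),
\end{equation}
where
\begin{equation}
A(n)=\frac{\Delta}{\sqrt{2\pi g}}\,n^{-1/4},\qquad \theta_n=4g\sqrt n-\frac{\pi}{4}.
\end{equation}
Our derivation is independent of Eq.~(\ref{BZ}).

Throughout, $g>0$ and $K>0$ are fixed, and we consider levels with
\begin{equation}\label{range}
n\ge n_0,\qquad 0<\Delta^2\le K\sqrt n .
\end{equation}
The threshold $n_0$ and all implied constants depend only on $g$ and $K$, except where $\Delta$ is said to be fixed.
We write $a\asymp b$ when $a/b$ lies between two positive constants.

\subsection{Reduction to a driven two-level system}

Let $x-g^2$ be an eigenvalue of $H_p$, and suppose that $X=x+1/2$ is large and $\Delta^2=O(\sqrt X)$.
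In the Bargmann representation $a^\dagger=z$, $a=d/dz$, the eigenfunction $f$ is entire and satisfies
\begin{equation}\label{Bargmann}
f'(z)=\left(\frac{x}{z+g}-g\right)f(z)-\frac{p\delta}{z+g}\,f(-z).
\end{equation}
For $|z|>g$ define
\begin{equation}
F_1=e^{gz}(z+g)^{-x}f(z),\qquad F_2=e^{-gz}(z-g)^{-x}f(-z).
\end{equation}
Here $(z\pm g)^{b}$ means $z^b(1\pm g/z)^b$, with $\arg z$ continued along the path.
Equation~(\ref{Bargmann}) at $z$ and at $-z$ gives
\begin{equation}
F_1'=-\frac{p\delta\,e^{2S}}{\sqrt{z^2-g^2}}F_2,\qquad
F_2'=-\frac{p\delta\,e^{-2S}}{\sqrt{z^2-g^2}}F_1,\qquad
S=gz-X\artanh\frac gz .
\end{equation}
Since $f$ is single valued, the half turn $z\to e^{i\pi}z$ sends $(F_1,F_2)$ to $e^{-i\pi x}(F_2,F_1)$.

We choose a contour on which $S$ is almost imaginary,
\begin{equation}
z(t)=\sqrt X\,e^{it}\left[1+\frac{g^2}{6X}\left(2e^{-2it}-1\right)\right].
\end{equation}
It satisfies $z(t+\pi)=-z(t)$.
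On this contour $S=gz-gX/z-g^3X/(3z^3)+O(X^{-3/2})$.
The identity $(2e^{-2it}-1)\cos t-e^{-3it}=-i\sin t$ therefore gives
\begin{equation}\label{Lambda}
S(z(t))=i\Lambda\sin t+O(X^{-3/2}),\qquad \Lambda=2g\sqrt X-\frac{g^3}{3\sqrt X}.
\end{equation}
The vector $\psi(t)=e^{-i\Lambda\sigma_z\sin t}(F_1,F_2)^T$ obeys the exact equation
\begin{equation}\label{driven}
i\frac{d\psi}{dt}=\begin{pmatrix}\Lambda\cos t& p\delta\,h_+\\ p\delta\,h_-&-\Lambda\cos t\end{pmatrix}\psi,
\qquad
h_\pm=\frac{-iz'(t)\,e^{\pm2(S-i\Lambda\sin t)}}{\sqrt{z^2-g^2}}=1+O(X^{-1}),
\end{equation}
and $\psi(t+\pi)=e^{-i\pi x}\sigma_x\psi(t)$.

Let $W$ propagate Eq.~(\ref{driven}) from $t=-\pi$ to $t=0$.
Since $\psi\ne0$, the matrix $\sigma_xW$ has the eigenvalue $e^{-i\pi x}$.
Its determinant is $-1$, so its other eigenvalue is $-e^{i\pi x}$, and $\sin\pi x=(i/2)\tr(\sigma_xW)$.
If $h_\pm$ are replaced by $1$, the evolution becomes unitary, and by Duhamel's formula $W$ changes by $O(\Delta/X)$.
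Conjugation by $\sigma_z$ reverses both $p$ and the sign of the trace.
With $\tau=t+\pi/2$ we obtain
\begin{equation}\label{trace}
\sin\pi x=\frac{ip}{2}\tr(\sigma_xW_0)+O(\Delta/X),
\end{equation}
where $W_0$ is the propagator of $\Lambda\sigma_z\sin\tau+\delta\sigma_x$ from $\tau=-\pi/2$ to $\pi/2$.

The correspondence between a highly excited mode and a classical drive goes back to Shirley \cite{Shirley}.
It was examined for Landau--Zener interference in Ref.~\cite{Ashhab}, and monodromy was applied to the QRM in Ref.~\cite{Cunha}.
Equation~(\ref{trace}) supplies the corrected drive amplitude $\Lambda$ and an error bound for individual levels.

\subsection{Quantization condition at large level index}

The driven system passes through one avoided crossing, at $\tau=0$.
Its Landau--Zener parameter $\kappa$ and the corrected value $\nu$ are
\begin{equation}
\kappa(X)=\frac{\Delta^2}{16g\sqrt X}=\frac{\pi A(X)^2}{8},\qquad
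\nu(X)=\kappa-\frac{\kappa^2}{8g\sqrt X}.
\end{equation}
We define the amplitude and phase
\begin{align}
R(X)&=\sqrt{1-e^{-2\pi\nu}},\\
\Theta(X)&=4g\sqrt X-\frac\pi4+\nu\ln\!\big(16g\sqrt X\big)+\arg\Gamma(1-i\nu)
-\frac1{\sqrt X}\left(\frac{2g^3}{3}+\frac{1-6\kappa^2}{32g}\right),
\end{align}
where $\arg\Gamma$ is continuous and vanishes at $\nu=0$.
Appendix~\ref{app:LZ} proves that
\begin{equation}\label{LZtrace}
\frac i2\tr(\sigma_xW_0)=R(X)\cos\Theta(X)+O(\Delta/X).
\end{equation}
Because $\kappa$ is bounded, $R$ stays below a constant smaller than one.
The definitions also give
\begin{equation}\label{slow}
R\asymp\Delta X^{-1/4},\quad -R'\asymp\frac RX,\quad R''=O\!\left(\frac R{X^2}\right),\quad
\Theta'\sim\frac{2g}{\sqrt X},\quad \Theta''=O(X^{-3/2}).
\end{equation}

To identify the level index, we increase the splitting continuously from $0$ to $\Delta$, as is done for integer thresholds in Ref.~\cite{BatchelorLi}.
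By the min--max principle, $x_n$ moves continuously from $n$ and satisfies $|x_n-n|\le\delta=O(n^{1/4})$.
Equations~(\ref{trace}) and~(\ref{LZtrace}) thus apply along the whole path and keep $|\sin\pi x_n|<1$.
The level therefore cannot reach $n\pm1/2$.
For both parities and all levels in the range~(\ref{range}), we conclude that
\begin{equation}\label{quant}
|x_n-n|<\frac12,\qquad
\sin\pi x_n=p\,R\big(x_n+\tfrac12\big)\cos\Theta\big(x_n+\tfrac12\big)+O(\Delta/n).
\end{equation}
Equivalently,
\begin{equation}\label{deviation}
x_n-n=p(-1)^nu\big(x_n+\tfrac12\big)+O(\Delta/n),\qquad
u(X)=\frac1\pi\arcsin\left(R\cos\Theta\right).
\end{equation}
By Eq.~(\ref{slow}), $u=O(R)$, $u'=O(RX^{-1/2})$, and $u''=O(R/X)$.

Now fix $\Delta$.
Replacing $u(x_n+1/2)$ by $u(n+1/2)$ costs $O(R^2n^{-1/2})=O(n^{-1})$.
At $X=n+1/2$, with $A=A(n)$, we have
\[
R=\frac{\pi A}{2}\left[1-\frac{\pi^2A^2}{16}+O(n^{-1})\right],\qquad
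\Theta=\theta_n+\frac{b_n}{\sqrt n}+O(n^{-1}),
\]
where
\begin{equation}
b_n=g-\frac{2g^3}{3}-\frac1{32g}+\frac{\Delta^2}{16g}\left[\ln\!\big(16g\sqrt n\big)+\gamma_E\right]
\end{equation}
and $\gamma_E$ is Euler's constant.
Expanding the arcsine gives
\begin{equation}\label{expansion}
\lambda^p(n)=n-g^2+p(-1)^n\frac{A}{2}\left[\cos\theta_n-\frac{b_n\sin\theta_n}{\sqrt n}
-\frac{\pi^2A^2}{96}\left(3\cos\theta_n-\cos3\theta_n\right)\right]+O(n^{-1}).
\end{equation}
The remainder in Eq.~(\ref{BZ}) thus contains no term of order $n^{-1/2}$, and its true size is $n^{-3/4}\ln n$.

Equation~(\ref{expansion}) can be checked against published data.
At $g=\Delta=1$, the new terms oscillate with amplitude close to $\frac12A(n)n^{-1/2}[b_n^2+(\pi/32)^2]^{1/2}$.
Table~\ref{tab} compares this expression with the largest errors of Eq.~(\ref{BZ}) reported in Ref.~\cite{LLSB}.
The values agree to within one percent, with no adjustable parameter.

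\begin{table}[t]
\caption{Error of Eq.~(\ref{BZ}) at $g=\Delta=1$.
The middle column is quoted from Table~I of Ref.~\cite{LLSB}.
The last column is the amplitude given in the text, evaluated by hand at the lower end of the window.
No new diagonalization was performed.}
\label{tab}
\begin{tabular}{ccc}
\hline\hline
Window & Reported maximum & Predicted amplitude\\
\hline
$[1000,2000)$ & $8.21\times10^{-4}$ & $8.23\times10^{-4}$\\
$[4000,8000)$ & $3.10\times10^{-4}$ & $3.08\times10^{-4}$\\
$[16000,32000)$ & $1.15\times10^{-4}$ & $1.15\times10^{-4}$\\
$[64000,100000)$ & $4.28\times10^{-5}$ & $4.28\times10^{-5}$\\
\hline\hline
\end{tabular}
\end{table}

\section{Spacing statistics}

\subsection{Spacing branches}

The spacings in one parity sector are $s(n)=x_{n+1}-x_n$, and Eq.~(\ref{quant}) places them in $(0,2)$.
Equation~(\ref{deviation}) gives
\[
s(n)-1=p(-1)^{n+1}\left[u\big(x_n+\tfrac12\big)+u\big(x_{n+1}+\tfrac12\big)\right]+O(\Delta/n).
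\]
It also shows that the deviations of consecutive levels cancel to within $O(Rn^{-1/2})$.
The midpoint of the two arguments of $u$ is therefore $n+1+O(Rn^{-1/2})$.
Taylor's formula and the bounds on $u'$ and $u''$ give
\begin{equation}\label{spacing}
s(n)=1+2p(-1)^{n+1}u(n+1)+O(\Delta/n).
\end{equation}
Since $\Delta/n\asymp Rn^{-3/4}$, it follows that
\begin{equation}\label{branches}
\sin\frac{\pi[s(n)-1]}{2}=p(-1)^{k}R(k)\cos\Theta(k)+O\big(R(k)k^{-3/4}\big),\qquad k=n+1 .
\end{equation}
The two alternating branches of Ref.~\cite{LLSB} thus persist at large amplitude, provided that a spacing $s$ is measured by the increasing function
\begin{equation}
v=\sin\frac{\pi(s-1)}2 .
\end{equation}

\subsection{Counting formula with error bound}
\label{sec:count}

Consider a window $m_-\le n<m_+$ with $m_-\ge n_0$ and $\Delta^2\le K\sqrt{m_-}$.
For $0<s<2$, let $\mathcal N(s)$ be the number of indices in the window with $s(n)>s$.
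We compare it with
\begin{align}
\mathcal N_*(v)&=\#\{k\in\mathbb Z:\ m_-<k\le m_+,\ p(-1)^kR(k)\cos\Theta(k)>v\},\\
\mathcal I(v)&=\frac1\pi\int_{m_-}^{m_+}\phi\,dX,\qquad \phi=\arccos\frac v{R(X)} .
\end{align}
Here and below, $\arccos y=0$ for $y\ge1$ and $\arccos y=\pi$ for $y\le-1$.
We first assume $m_+\le2m_-$ and write $M=m_-$.

The integral is stable under a shift of the threshold.
Taking $R$ as the integration variable and using Eq.~(\ref{slow}), we find
\begin{equation}\label{Lip}
|\mathcal I'(v)|=\frac1\pi\int_{R>|v|}\frac{dX}{\sqrt{R^2-v^2}}=O\!\left(\frac{M}{R(M)}\right).
\end{equation}

Let $v>0$, and let $E$ be the part of $(m_-,m_+]$ on which $R|\cos\Theta|>v$.
We use $\Theta$ as a coordinate and denote $d/d\Theta$ by a dot.
Equation~(\ref{slow}) gives $\dot X=O(\sqrt M)$ and $\ddot X=O(1)$, and the second derivative of $\ln R$ is $O(1/M)$.
Hence $\ln(R|\cos\Theta|)$ is strictly concave on each lobe $|\Theta-\pi j|<\pi/2$.
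The set $E$ therefore meets this lobe in an interval $E_j$, which may be empty.
The integers $k\in E_j$ counted by $\mathcal N_*$ are those with $(-1)^{k+j}=p$, and their number is $|E_j|/2+O(1)$.
There are $O(\sqrt M)$ lobes, so
\begin{equation}\label{rounding}
\mathcal N_*(v)=\tfrac12|E|+O(\sqrt M).
\end{equation}

To evaluate the length $|E|$, we introduce the function $B(\theta,\phi)$ that is odd and $\pi$-periodic in $\theta$ and satisfies
\begin{equation}\label{B}
B(\theta,\phi)=\min\{\theta,\phi\}-\frac{2\theta\phi}{\pi},\qquad 0\le\theta,\phi\le\frac\pi2 .
\end{equation}
It is Lipschitz in both variables.
The indicator function of $E$ equals $2\phi/\pi+\partial_\theta B(\Theta,\phi)$ almost everywhere.
Integration by parts gives the exact identity
\begin{equation}\label{parts}
\tfrac12|E|=\mathcal I(v)+\tfrac12\Big[\dot XB(\Theta,\phi)\Big]_{m_-}^{m_+}
-\frac12\int\left(\ddot XB+\dot X\dot\phi\,\partial_\phi B\right)d\Theta .
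\end{equation}
Since $\phi$ is bounded and monotone, the last two terms are $O(\sqrt M)$.
Thus $\mathcal N_*(v)=\mathcal I(v)+O(\sqrt M)$, uniformly for $v>0$.
By continuity of $\mathcal I$, the same estimate holds for a nonstrict threshold.
It extends to $v<0$ by taking complements with $p$ reversed, and then to $v=0$ by monotonicity.

By Eq.~(\ref{branches}), there is a constant $C$ such that
\begin{equation}\label{sandwich}
\mathcal N_*\big(v+CR(M)M^{-3/4}\big)\le\mathcal N(s)\le\mathcal N_*\big(v-CR(M)M^{-3/4}\big).
\end{equation}
Equation~(\ref{Lip}) shows that these shifts change $\mathcal I$ by $O(M^{1/4})$.
Finally, we introduce the Landau--Zener probability
\begin{equation}\label{Q}
Q(n)=e^{-2\pi\kappa(n)}=\exp\left(-\frac{\pi\Delta^2}{8g\sqrt n}\right).
\end{equation}
The amplitudes $R$ and $\sqrt{1-Q}$ differ by a factor $1+O(M^{-1/2})$.
By Eq.~(\ref{Lip}), exchanging them changes $\mathcal I$ by $O(\sqrt M)$.

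A general window is divided at the points $2^im_-$, and the errors add as a geometric series.
For either parity, and uniformly in $0<s<2$, we obtain
\begin{equation}\label{count}
\mathcal N(s)=\frac1\pi\int_{m_-}^{m_+}\phi_s(n)\,dn+O(\sqrt{m_+}),\qquad
\phi_s(n)=\arccos\frac{\sin[\pi(s-1)/2]}{\sqrt{1-Q(n)}} .
\end{equation}

\subsection{Analytic density and its crossover}

Differentiating the integral in Eq.~(\ref{count}) gives the normalized density
\begin{equation}\label{density}
P(s)=\frac{1}{m_+-m_-}\int_{m_-}^{m_+}\frac{\sin(\pi s/2)}{2\sqrt{\sin^2(\pi s/2)-Q(n)}}\,dn,\qquad 0<s<2,
\end{equation}
where the integrand is set to zero if $\sin^2(\pi s/2)\le Q(n)$.
The window contains $N_{\rm osc}=(2g/\pi)(\sqrt{m_+}-\sqrt{m_-})$ oscillations \cite{LLSB}.
Dividing Eq.~(\ref{count}) by $m_+-m_-$ bounds the Kolmogorov--Smirnov distance:
\begin{equation}\label{KS}
\sup_{0<s<2}\left|\frac{\mathcal N(s)}{m_+-m_-}-\int_s^2P(s')\,ds'\right|\le\frac{C(g,K)}{N_{\rm osc}} .
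\end{equation}

The density is symmetric about $s=1$.
Its support edges and its twin peaks lie at
\begin{equation}\label{edges}
s_{\rm edge}=1\pm\frac2\pi\arccos\sqrt{Q(m_-)},\qquad
s_{\rm peak}=1\pm\frac2\pi\arccos\sqrt{Q(m_+)} .
\end{equation}
Between the peaks, the integrand increases with $|s-1|$.
Outside them, the substitution $Q(n)=e^{-t}\sin^2(\pi s/2)$ shows that $P$ decreases with $|s-1|$.

For small $A(n)$, put $y=(s-1)/A(n)$.
For bounded $y$,
\begin{equation}\label{small}
\frac{\sin[\pi(s-1)/2]}{\sqrt{1-Q(n)}}=y\left[1+\frac{\pi^2A(n)^2}{48}\left(3-2y^2\right)+O\big(A(n)^4\big)\right].
\end{equation}
Dropping the bracket gives the count $\pi^{-1}\int\arccos y\,dn$ of Ref.~\cite{LLSB}.
By Eq.~(\ref{Lip}), this changes the integral by $O(MA(M)^2)$ on each block of the window.
Their formula therefore holds with error $O\big((1+\Delta^2)\sqrt{m_+}\big)$.
It does not give the limiting law when $\Delta^2/\sqrt{m_\pm}$ are held fixed, because the edges in Eq.~(\ref{edges}) lie strictly inside its support edges $1\pm A(m_-)$.

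In the opposite limit $Q\to0$, the integrand in Eq.~(\ref{density}) tends to $1/2$.
The angle $\phi_s(n)$ differs from its value at $Q=0$ by at most $\arcsin\sqrt{Q(n)}$.
Hence $P$ is within Kolmogorov--Smirnov distance $\frac12\sqrt{Q(m_+)}$ of the uniform law on $(0,2)$.
This is the law of two interlaced ladders of step two whose relative position drifts slowly.
Spacing laws based on superposed level sequences were inferred earlier for the spin-boson model \cite{Cibils}.

\subsection{Second term of the count}
\label{sec:second}

Now fix $\Delta$ and a constant $0<c<1$, and assume
\begin{equation}\label{range2}
m_-\ge c\,m_+,\qquad cA(m_+)\le s-1<1 .
\end{equation}
Implied constants may depend on $g$, $\Delta$, and $c$.
Appendix~\ref{app:count} shows that the last integral in Eq.~(\ref{parts}) is then $O(M^{1/4})$.
It also shows that the rounding errors in Eq.~(\ref{rounding}) cancel to within $O(M^{5/12})$.
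Only the endpoint term survives at order $\sqrt M$.

The shifts in Eq.~(\ref{sandwich}) change $\phi$ by $O(M^{-3/8})$, and hence the endpoint term by $O(M^{1/8})$.
At fixed $\Delta$ we have $R/\sqrt{1-Q}=1+O(1/M)$, while $\Theta(n)-\theta_n$ and $\dot X-\sqrt X/(2g)$ are both $O(M^{-1/2}\ln M)$.
These replacements cost $O(\ln M)$ in total.
For either parity we arrive at
\begin{equation}\label{second}
\mathcal N(s)=\frac1\pi\int_{m_-}^{m_+}\phi_s(n)\,dn
+\left[\frac{\sqrt n}{4g}\,B\big(\theta_n,\phi_s(n)\big)\right]_{n=m_-}^{n=m_+}+O\big(m_+^{5/12}\big).
\end{equation}
The same expression counts the spacings smaller than $2-s$, since this only reverses the sign in $\mathcal N_*$.
The count of Ref.~\cite{LLSB} thus has two corrections at order $\sqrt{m_+}$: the smooth one contained in Eq.~(\ref{small}), and the endpoint term.

The endpoint term shows that Eq.~(\ref{KS}) has the optimal order.
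Take $m_+=2m_-$ and choose $s$ so that $\phi_s(m_-)=1/2$.
Since $\cos(1/2)>2^{-1/4}$, we have $\phi_s(m_+)=0$ for large $m_-$.
The phases $\theta_n$ are unbounded and their increments tend to zero, so we can let $m_-\to\infty$ with $\theta_{m_-}\to\pi/4$ modulo $\pi$.
As $B(\pi/4,1/2)=1/4$, the endpoint term is asymptotic to $-\sqrt{m_-}/(16g)$.
Along these windows, the left side of Eq.~(\ref{KS}) exceeds a positive multiple of $1/N_{\rm osc}$.

\section{Ratio of consecutive spacings}

The ratio statistic \cite{Oganesyan,Atas} is
\begin{equation}
\rho_n=\frac{\min\{s(n-1),s(n)\}}{\max\{s(n-1),s(n)\}},\qquad m_-<n<m_+ .
\end{equation}
Equation~(\ref{spacing}) gives $|s(n)-s(n-1)|=4|u(n+1/2)|+O(\Delta/n)$ and $s(n)+s(n-1)=2+O(Rn^{-1/2})$.
The quotient of these two quantities is $(1-\rho_n)/(1+\rho_n)$.
Therefore
\begin{equation}\label{ratiobranch}
\sin\left(\frac\pi2\,\frac{1-\rho_n}{1+\rho_n}\right)=R|\cos\Theta|+O\big(Rn^{-3/4}+R^2n^{-1/2}\big),
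\end{equation}
with $R$ and $\Theta$ evaluated at $n+1/2$.

For $0<\rho<1$, put $s=2/(1+\rho)$.
Then $\rho_n<\rho$ precisely when the left side of Eq.~(\ref{ratiobranch}) exceeds $v=\sin[\pi(s-1)/2]$.
The argument of Sec.~\ref{sec:count} applies with two changes.
All half-integers in $E_j$ are now counted, which doubles the result.
The shift in Eq.~(\ref{sandwich}) becomes $O(R(M)M^{-1/2})$, which costs $O(\sqrt M)$ by Eq.~(\ref{Lip}).
Under the assumptions of Eq.~(\ref{count}), and uniformly in $\rho$,
\begin{equation}\label{ratiocount}
\#\{n:\rho_n<\rho\}=\frac2\pi\int_{m_-}^{m_+}\phi_s(n)\,dn+O(\sqrt{m_+}).
\end{equation}
To within a Kolmogorov--Smirnov distance $O(1/N_{\rm osc})$, the ratios therefore have the density
\begin{equation}\label{ratiodensity}
P_{\rm ratio}(\rho)=\frac4{(1+\rho)^2}\,P\!\left(\frac2{1+\rho}\right).
\end{equation}

At fixed $\Delta$, the error in Eq.~(\ref{ratiobranch}) is $O(Rn^{-3/4})$, and Sec.~\ref{sec:second} applies as well.
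In the range~(\ref{range2}), the count in Eq.~(\ref{ratiocount}) equals twice the right side of Eq.~(\ref{second}).

As $Q\to0$, Eq.~(\ref{ratiodensity}) tends to $2/(1+\rho)^2$, which is the ratio density of a Poisson spectrum \cite{Atas}.
The exact ratios are within Kolmogorov--Smirnov distance $\sqrt{Q(m_+)}+O(1/N_{\rm osc})$ of this law.
Yet every shifted level lies within $1/2$ of its index, and consecutive spacings add up to $2+O(n^{-1/2})$.
In this regime the ratio distribution alone cannot distinguish the rigid QRM spectrum from uncorrelated levels.

\section{Conclusion}

We have proved a quantization condition for the QRM that is uniform for $\Delta^2\le K\sqrt n$.
At fixed $\Delta$, it gives the large eigenvalues with remainder $O(n^{-1})$ and accounts for the residuals reported in Ref.~\cite{LLSB}.

The resulting spacing and ratio densities depend on the model only through the Landau--Zener probability $Q(n)$.
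They describe the exact levels of a finite window with error $O(1/N_{\rm osc})$, and the second term of the count shows that this order is attained.
As $Q$ decreases from one to zero, the narrow twin-peaked spacing law broadens into the uniform law, and the ratio law approaches the Poisson form.

The coupling $g$ is fixed in all our estimates, and we have not computed the constants or the threshold $n_0$.
The second term of the count is established only at fixed $\Delta$ and away from the center $s=1$.
The low-energy statistics, and limits in which $\Delta^2/\sqrt n$ is unbounded, are not covered.

\appendix

\section{Propagator of the driven two-level system}
\label{app:LZ}

We prove Eq.~(\ref{LZtrace}).
Its leading form is known from the transfer-matrix treatment of Landau--Zener--St\"uckelberg interference \cite{Kayanuma,Shevchenko}.
To obtain the corrections and a uniform error, we map the problem onto a linear crossing, in the spirit of the comparison-equation method \cite{Olver}.
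Put
\[
\mu=\delta/\Lambda,\qquad \varepsilon=\mu/\Lambda\asymp\Delta/X,\qquad Y(\alpha)=e^{-i\alpha\sigma_y/2}.
\]
The Hamiltonian is $H=\Lambda(\sigma_z\sin\tau+\mu\sigma_x)$ on $|\tau|\le\pi/2$.
Since $\mu^2=O(1/\Lambda)$, both $\mu^3$ and $\Lambda\mu^5$ are $O(\varepsilon)$.

\subsection{Mapping to a linear crossing}

We construct odd real-analytic functions $\zeta=\zeta_0+\mu^2\zeta_1+\mu^4\zeta_2$ and $\alpha=\mu\alpha_1+\mu^3\alpha_2$ of $\tau$, and a constant $\tilde\mu=c_1\mu+c_2\mu^3$, such that
\begin{equation}\label{normal}
\sin\tau+i\mu=e^{i\alpha}\zeta'(\zeta+i\tilde\mu)+O(\mu^5).
\end{equation}
At order zero we take $\zeta_0=2\sin(\tau/2)$.
At order $\mu^{2k-1}$, the equation sets $\alpha_k\sin\tau+c_k\zeta_0'$ equal to a known real even function.
Its value at $\tau=0$ fixes $c_k$, and division by $\sin\tau$ then gives an odd analytic $\alpha_k$.
At order $\mu^{2k}$, the equation sets $(\zeta_0\zeta_k)'$ equal to a known real odd function.
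Integration from zero and division by $\zeta_0$ give an odd analytic $\zeta_k$.
The first steps yield
\begin{equation}
c_1=1,\qquad\alpha_1=\frac{1-\cos(\tau/2)}{\sin\tau},\qquad \zeta_0\zeta_1=-\tfrac12\ln\cos\frac\tau2,\qquad c_2=-\zeta_1'(0)=-\frac1{16}.
\end{equation}

Equation~(\ref{normal}) means that
\[
H=Y(\alpha)H_LY(-\alpha)+O(\varepsilon),\qquad H_L=\Lambda\zeta'(\zeta\sigma_z+\tilde\mu\sigma_x).
\]
In the frame rotated by $Y(\alpha)$, the Hamiltonian is therefore $H_L-\frac12\mu\alpha_1'\sigma_y+O(\varepsilon)$.
We remove the $\sigma_y$ term by the further rotation $V=Ze^{-i\beta\sigma_x/2}$, where
\begin{equation}
Z=e^{-i\gamma\sigma_z/2},\qquad \gamma=-\frac1{16\Lambda},\qquad
\beta=\varepsilon\,\frac{\alpha_1'-\zeta_0'/8}{2\sin\tau}.
\end{equation}
The function $\beta$ is analytic because $\alpha_1'(0)=1/8$.
Expanding the rotations gives
\[
VH_LV^{-1}=H_L+\Lambda(\mu\gamma\zeta_0'-\beta\sin\tau)\sigma_y+O(\varepsilon)
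=H_L-\tfrac12\mu\alpha_1'\sigma_y+O(\varepsilon).
\]
The omitted terms have sizes $\Lambda\beta^2$, $\Lambda\beta\gamma$, $\Lambda\beta\mu^2$, $\Lambda\mu\gamma^2$, and $\Lambda\mu^3\gamma$, all of which are $O(\varepsilon)$.
Also $V'=O(\varepsilon)$ and $V=Z+O(\varepsilon)$.
Duhamel's formula now gives
\begin{equation}\label{WL}
W_0=Y(\alpha_*)\,Z\,U_L\,Z^{-1}Y(\alpha_*)+O(\varepsilon).
\end{equation}
A star denotes the value at $\tau=\pi/2$, and $U_L$ is the propagator from $-\zeta_*$ to $\zeta_*=\sqrt2+O(\mu^2)$ of
\begin{equation}\label{LZ}
i\frac{d\chi}{d\zeta}=\Lambda(\zeta\sigma_z+\tilde\mu\sigma_x)\chi .
\end{equation}

\subsection{Scattering at the linear crossing}

For $|\zeta|\ge1$, define
\[
\vartheta=\arctan\frac{\tilde\mu}{\zeta},\qquad
\Phi=\Lambda\int_0^{|\zeta|}\sqrt{\xi^2+\tilde\mu^2}\,d\xi,\qquad
\chi=Y(\vartheta)e^{-i\Phi\sigma_z}q .
\]
With primes now denoting $d/d\zeta$, the components of $q$ satisfy $q_{1,2}'=\pm\frac12\vartheta'e^{\pm2i\Phi}q_{2,1}$.
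Here $\vartheta'=O(\mu\zeta^{-2})$, $\vartheta'/\Phi'=O(\varepsilon|\zeta|^{-3})$, and $(\vartheta'/\Phi')'=O(\varepsilon\zeta^{-4})$.
For a normalized solution, the limits $q(\pm\infty)$ therefore exist, and one integration by parts gives $q(\pm\zeta_*)=q(\pm\infty)+O(\varepsilon)$.

The limits are related by a matrix $\mathcal S\in SU(2)$, which follows from Zener's solution \cite{Zener}.
With $\tilde\nu=\Lambda\tilde\mu^2/2$ and $w=-\sqrt{2\Lambda}\,e^{i\pi/4}\zeta$, Eq.~(\ref{LZ}) is solved by the parabolic cylinder functions
\[
\chi_1=D_{-i\tilde\nu}(w),\qquad \chi_2=-\sqrt{\tilde\nu}\,e^{i\pi/4}D_{-1-i\tilde\nu}(w).
\]
For $\arg w=\pi/4$, one has $D_b(w)\sim w^be^{-w^2/4}$.
For $\arg w=-3\pi/4$, the term $-\sqrt{2\pi}\,e^{-i\pi b}w^{-b-1}e^{w^2/4}/\Gamma(-b)$ must be added \cite{WW}.
Moreover,
\[
\Phi=\tfrac14|w|^2+\tilde\nu\ln|w|-\tfrac12\tilde\nu(\ln\tilde\nu-1)+o(1),\qquad
|\Gamma(1+i\tilde\nu)|^2=\frac{\pi\tilde\nu}{\sinh\pi\tilde\nu}.
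\]
These relations give the first column of $\mathcal S$, and the $SU(2)$ form gives the second:
\begin{equation}
q(+\infty)=\mathcal S\,q(-\infty),\qquad
\mathcal S=\begin{pmatrix}e^{-\pi\tilde\nu}&\tilde Re^{-i\varphi}\\-\tilde Re^{i\varphi}&e^{-\pi\tilde\nu}\end{pmatrix}.
\end{equation}
Here $\tilde R=(1-e^{-2\pi\tilde\nu})^{1/2}$, and $\varphi=\pi/4+\tilde\nu(\ln\tilde\nu-1)+\arg\Gamma(1-i\tilde\nu)$ is the Stokes phase.
Hence
\[
U_L=Y(\vartheta_*)e^{-i\Phi_*\sigma_z}\mathcal S\,e^{i\Phi_*\sigma_z}Y(\vartheta_*)+O(\varepsilon).
\]

We insert this in Eq.~(\ref{WL}).
Commuting $Z$ with $Y(\vartheta_*)$ costs $O(\mu|\gamma|)=O(\varepsilon)$.
The outer rotations then drop out of the trace, because $Y\sigma_xY=\sigma_x$ for every angle.
The result is
\begin{equation}\label{traceA}
\frac i2\tr(\sigma_xW_0)=\tilde R\sin(2\Phi_*+\varphi+\gamma)+O(\varepsilon).
\end{equation}

\subsection{Evaluation of the phase}

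Taking the modulus of Eq.~(\ref{normal}) and integrating shows that $\Phi_*/\Lambda$ equals, up to $O(\mu^5)$,
\begin{equation}
\int_0^{\pi/2}\!\sqrt{\sin^2\tau+\mu^2}\,d\tau
=1+\frac{\mu^2}{2}\left(\ln\frac4\mu+\frac12\right)-\frac{\mu^4}{16}\left(\ln\frac4\mu-\frac34\right)+O(\mu^5).
\end{equation}
This expansion is that of $\sqrt{1+\mu^2}$ times the complete elliptic integral of the second kind with modulus $(1+\mu^2)^{-1/2}$ \cite{DLMF}.
Put $\tilde\kappa=\Lambda\mu^2/2$, so that $\tilde\nu=\tilde\kappa[1-\mu^2/8+O(\mu^4)]$.
Then
\[
2\Phi_*=2\Lambda+\tilde\nu\ln\frac{8\Lambda}{\tilde\kappa}+\tilde\kappa+\frac{3\tilde\kappa^2}{8\Lambda}+O(\varepsilon).
\]
Since $\tilde\nu\ln(\tilde\nu/\tilde\kappa)+\tilde\kappa-\tilde\nu=O(\tilde\kappa\mu^4)$, we find
\begin{equation}
2\Phi_*+\varphi+\gamma=2\Lambda+\frac\pi4+\tilde\nu\ln(8\Lambda)+\arg\Gamma(1-i\tilde\nu)+\frac{6\tilde\kappa^2-1}{16\Lambda}+O(\varepsilon).
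\end{equation}
By Eq.~(\ref{Lambda}), the ratios $\tilde\kappa/\kappa$, $\tilde\nu/\nu$, and $\tilde R/R$ are all $1+O(1/X)$.
The phase is therefore $\Theta+\pi/2+O(\varepsilon+X^{-1}\ln X)$.
As $RX^{-1}\ln X=O(\varepsilon)$, Eq.~(\ref{traceA}) gives Eq.~(\ref{LZtrace}).

\section{Remainders in the spacing count}
\label{app:count}

We prove the two estimates used in Sec.~\ref{sec:second}.
The splitting is fixed, and we write $J=\sqrt M$.
A window satisfying Eq.~(\ref{range2}) consists of a bounded number of blocks, whose interior endpoint terms cancel, so we may take $m_+\le2m_-$.
If $v\ge R(m_-)$, every term vanishes.
Otherwise Eq.~(\ref{range2}) gives $v\asymp R(M)$.

\subsection{The oscillatory integral}

Let $D$ be the distance in $\Theta$ to the point where $R=v$.
Beyond that point $\phi=0$, and the integrand in Eq.~(\ref{parts}) vanishes.
Before it, Eq.~(\ref{slow}) gives
\[
\phi\asymp(D/J)^{1/2},\qquad \dot\phi=O\big((JD)^{-1/2}\big),\qquad \ddot\phi=O\big(J^{-1/2}D^{-3/2}\big).
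\]
On $D<1$ the total variation of $\phi$ is $O(J^{-1/2})$, so this range contributes $O(J^{1/2})$.

Since $B$ is odd and periodic in $\theta$, the primitives $\int_0^\theta B$ and $\int_0^\theta\partial_\phi B$ are periodic.
Equation~(\ref{B}) shows that both are bounded and Lipschitz in $(\theta,\phi)$.
On $D\ge1$, the coefficients $\ddot X$ and $\dot X\dot\phi$ have supremum and total variation $O(J^{1/2})$.
Also $\int|\dot\phi|\,d\Theta\le\pi/2$.
A second integration by parts therefore bounds the integral in Eq.~(\ref{parts}) by $O(J^{1/2})=O(M^{1/4})$.

\subsection{Cancellation of the rounding errors}

Let $X_j^\pm$ be the endpoints of a nonempty $E_j$.
We omit the lobes cut by the ends of the window, which contribute $O(1)$.
Put $f_j^\pm=(X_j^\pm-j-j_0)/2$, where $(-1)^{j_0}=p$.
For the ratio count, put $f_j^\pm=X_j^\pm-1/2$ instead.
The rounding error of lobe $j$ is the difference of fractional parts $\{f_j^-\}-\{f_j^+\}$, less one if $f_j^+$ is an integer.
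By the Erd\H{o}s--Tur\'an and Koksma inequalities \cite{KN}, the sum of these errors over any set of $O(J)$ lobes is at most a constant times
\begin{equation}\label{ET}
\frac JL+\sum_\pm\sum_{1\le l\le L}\frac1l\,\Big|\sum_je^{2\pi ilf_j^\pm}\Big|,\qquad L\ge1 .
\end{equation}
We bound the inner sums by van der Corput's third-derivative test \cite{Titchmarsh}.
It states that if $f$ is real and $|f'''|\asymp\lambda_3$ on an interval of length $N\ge1$, then
\begin{equation}\label{vdC}
\sum_j e^{2\pi if(j)}=O\big(N\lambda_3^{1/6}+N^{1/2}\lambda_3^{-1/6}\big).
\end{equation}

Put $t=4g\sqrt X$ and $t_0=\pi\Delta^2/(2v^2)\asymp J$.
The definitions of $R$ and $\Theta$ give
\[
\frac{v^2}{R^2}=\frac t{t_0}+O(J^{-1}),\qquad \Theta=t-\frac\pi4+O(J^{-1}\ln J).
\]
Both functions are analytic, and both estimates hold, for complex $t$ with $|t|\asymp J$ in a fixed sector about the positive axis.
The endpoints solve $\Theta=\pi j\pm\phi$.
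Let
\[
y=\pi\big(j+\tfrac14\big),\qquad \xi=y/t_0,\qquad \xi_0=\frac{5-\sqrt{13}}4 .
\]
The variable $\xi$ is bounded away from zero, and $E_j$ is empty for $\xi>1+J^{-1/6}$.
We discard the lobes for which $\xi$ is within $J^{-1/6}$ of $\xi_0$ or of $1$.
Their number, and hence their contribution, is $O(J^{5/6})$.

For a remaining lobe put $\eta=1-\xi\ge J^{-1/6}$.
Consider a complex disc centered at $y$ whose radius is a small fixed multiple of $\eta J$.
On this disc, $\phi$ is analytic in $t$, and both $\phi-\arccos\sqrt{t/t_0}$ and $d\phi/dt$ are $O(J^{-1}\eta^{-1/2})$.
By the contraction principle, the endpoints extend analytically in $y$ to the disc of half the radius, and
\[
t^\pm=y\pm\arccos\sqrt{y/t_0}+O\big(J^{-1}(\eta^{-1/2}+\ln J)\big).
\]
Squaring gives
\begin{equation}\label{crossing}
16g^2X_j^\pm=y^2\pm2t_0\,G(y/t_0)+O\big(\eta^{-1/2}+\ln J\big),\qquad G(\xi)=\xi\arccos\sqrt\xi .
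\end{equation}
The third derivative of $G$ is
\begin{equation}
G'''(\xi)=\frac{3-10\xi+4\xi^2}{8\,\xi^{3/2}(1-\xi)^{5/2}},
\end{equation}
and $\xi_0$ is its only zero in $(0,1)$.
By Cauchy's estimate, the remainder in Eq.~(\ref{crossing}) has third derivative $O\big((\eta^{-1/2}+\ln J)(\eta J)^{-3}\big)$.
On the remaining lobes this is $o(J^{-2}|G'''|)$.
Thus
\begin{equation}
\left|\frac{d^3f_j^\pm}{dj^3}\right|\asymp J^{-2}\,|\xi-\xi_0|\,(1-\xi)^{-5/2}.
\end{equation}

We split the remaining range into intervals on which $\min\{|\xi-\xi_0|,1-\xi\}$ lies between $d$ and $2d$, with $d$ a negative power of two.
Each $d$ gives a bounded number of intervals, of length $O(dJ)$.
On each of them, Eq.~(\ref{vdC}) applies to $lf^\pm_j$ with $\lambda_3=ldJ^{-2}$ or $\lambda_3=ld^{-5/2}J^{-2}$.
In both cases the sum is
\[
O\big(d^{1/3}[J^{2/3}l^{1/6}+J^{5/6}l^{-1/6}]\big),
\]
and this bound is trivial for an interval shorter than one.
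The sum over $d$ converges.
With $L=\lfloor J^{1/6}\rfloor$ in Eq.~(\ref{ET}), the total rounding error is $O(J^{5/6})=O(M^{5/12})$.

\end{document}
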